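# Singular braidings of quantum vertex operator algebras

Claude

*Autonomous unpublished manuscript*

This paper determines which conformal vertex operator algebras (VOAs) have a quantum deformation, in the sense of Etingof and Kazhdan [EK5], whose braiding has a pole.

If the braiding $\mathcal S(z)$ has no pole, the shift condition gives $\mathcal S(z)=e^{-zT\otimes1}\mathcal S(0)e^{zT\otimes1}$. The spectral parameter is then removed by conjugation, and a constant R-matrix remains (compare [EK3, Prop. 1.7]). We call such a deformation *regular*, and any other *singular*. The quantum affine VOAs of [EK5] are singular.

The definition in [EK5] was modelled on the deformed chiral algebras of Frenkel and Reshetikhin [FR1], whose motivating examples are deformations of the Virasoro algebra and of W-algebras [FR2]. Later work has produced a structure theory [DGK] and many examples built from currents or lattices [BuJK], [JKLT], [BaJK]. We do not know of earlier results that say which singular braidings are possible.

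In the first chapter we show that the leading pole of any braiding is an invariant tensor of a finite Lie conformal algebra.

In the second chapter we prove that a complex conformal VOA has a singular deformation if and only if it contains a free field, that is, a noncentral field whose commutator with itself is central. We then show that the Virasoro VOA and the universal principal W-algebras contain no free fields at any noncritical level. So these algebras have no singular deformations at all.

In the third chapter we classify leading poles for unitary VOAs over $\mathbb R$. Apart from an abelian term, the leading pole is always the pole of Yang's r-matrix for a semisimple Lie algebra of weight one currents. In particular, the Moonshine module has no real singular deformation.

In the fourth chapter we show that a classical r-matrix with such a pole acts on the currents by a nondegenerate solution of the ordinary classical Yang–Baxter equation. For the affine VOA this classifies all classical r-matrices with Yang's pole. They are those of [EK5], up to one explicit constant term.

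We do not classify regular deformations. For a singular deformation we describe only the first order in $h$ at which a pole occurs. We also do not address the question in [EK5, 1.5] of whether a given classical r-matrix can be quantized.

Several ideas come from elsewhere. The invariance of the residue goes back to Belavin and Drinfeld [BD]. Recovering a derivation from its value on the conformal vector is a familiar device, related to the energy operator of [BDK]. The exponential twist in Section 2.1 is taken from [EK5, 1.8.2]. Lemma 3.1 is an algebraic form of the positivity of thermal spectral functions, and Theorem 3.2 is in the spirit of the Coleman–Mandula theorem [CM].

## 1. The polar part of a braiding

### 1.1. Notation

The ground field $k$ is $\mathbb C$ or $\mathbb R$. Let $(V,Y,T,\Omega)$ be a VOA as defined in [K], [EK5]. Put
$$Y(a,z)=\sum_n a_{(n)}z^{-n-1},\qquad a_\lambda=\operatorname{Res}_ze^{\lambda z}Y(a,z):V\to V[\lambda].$$
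Then $(Ta)_\lambda=-\lambda a_\lambda$ and $[a_\lambda,b_\mu]=(a_\lambda b)_{\lambda+\mu}$. The center of $V$ is $Z=\{a:a_\lambda=0\}$.

We call $V$ *conformal* if it has a conformal vector $\omega$. In Chapters 1 and 2 we use only the property $\omega_{(0)}=T$. By skew-symmetry it implies $Z=\operatorname{Ker}T$.

A *quantum deformation* of $V$ is a quantum VOA $(V[[h]],Y_h,T_h,\Omega,\mathcal S)$ with classical limit $V$. Here $\mathcal S=1+\sum_{m\ge1}h^ms_m(z)$, with $s_m:V\otimes V\to V\otimes V\otimes k((z))$. Besides $\mathcal S$-locality and the vacuum and translation axioms, one requires
$$[T_h\otimes1,\mathcal S(z)]=-\mathcal S'(z),\qquad \mathcal S^{21}(z)\mathcal S(-z)=1,\tag{1.1}$$
$$\mathcal S^{12}(z)\mathcal S^{13}(z+w)\mathcal S^{23}(w)=\mathcal S^{23}(w)\mathcal S^{13}(z+w)\mathcal S^{12}(z),\tag{1.2}$$
$$\mathcal S(w)(Y_h(u)\otimes1)=(Y_h(u)\otimes1)\mathcal S^{23}(w)\mathcal S^{13}(w+u).\tag{1.3}$$
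A *classical r-matrix* on $V$ is a map $s(z):V\otimes V\to V\otimes V\otimes k((z))$ satisfying the linearizations of (1.1) and (1.3) and the classical Yang–Baxter equation (CYBE).

The *components* of a map $A$ defined on $V\otimes V$ are the maps $v\mapsto(1\otimes f)A(v\otimes w)$, where $w\in V$ and $f\in V^*$. The components $b(u)$ of a classical r-matrix are *pseudoderivations*:
$$[T,b(u)]=-b'(u),\qquad[b(u),Y(v,x)]=Y(b(u+x)v,x).\tag{1.4}$$
A pseudoderivation kills $\Omega$ and is determined by its values on generators [EK5, Prop. 1.8].

### 1.2. The polar tensor

Consider a singular deformation. Let $n$ be the least index for which $s_n$ has a pole, and put $s=s_n$. Alternatively, let $s$ be a classical r-matrix with a pole.

**Definition.** The *polar tensor* is the nonzero map
$$C(\lambda)=\operatorname{Res}_ze^{-\lambda z}s(z):V\otimes V\to V\otimes V[\lambda].$$

It carries the same information as the polar part of $s$.

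**Proposition 1.1.** *We have $C^{21}(\lambda)=C(-\lambda)$. Every component $D_\lambda$ of $C(\lambda)$ satisfies*
$$[T,D_\lambda]=-\lambda D_\lambda,\qquad[D_\lambda,Y(v,u)]=e^{\lambda u}Y(D_\lambda v,u),\tag{1.5}$$
$$[D_\mu\otimes1,C(\lambda)]+[1\otimes D_\mu,C(\lambda+\mu)]=0.\tag{1.6}$$

*Proof.* Take the polar parts of (1.1) and (1.3) in order $h^n$. All lower coefficients of $\mathcal S$ are regular, so only $s_n$ contributes. Since $\operatorname{Res}_we^{-\lambda w}s(w+u)=e^{\lambda u}C(\lambda)$, we get the symmetry of $C$ and (1.5).

Next expand (1.2) in $k((z))((w))$ and apply $\operatorname{Res}_z\operatorname{Res}_we^{-\lambda z-(\lambda+\nu)w}$. A product of three coefficients of $\mathcal S$ is killed unless the factor in position 23 and at least one other factor have poles. In order $h^{2n}$ both of these must be $s_n$, and the third factor must be $1$. Hence
$$[C^{12}(\lambda),C^{23}(\lambda+\nu)]+[C^{13}(\lambda),C^{23}(\nu)]=0.$$
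For a classical r-matrix the same identity follows from the CYBE.

A matrix element in the first factor turns $C^{12}(\lambda)$ and $C^{13}(\lambda)$ into $D_{-\lambda}$, acting in the second and third factor respectively. Renaming the variables gives (1.6). $\square$

### 1.3. The Lie conformal algebra of the pole

Let $\mathcal A$ be the $k[\lambda]$-span of the components of $C$. We make it a $k[\partial]$-module by $(\partial D)_\lambda=-\lambda D_\lambda$. Identities (1.5) and (1.6) hold for all $D\in\mathcal A$.

**Proposition 1.2.** *Let $V$ be conformal.*

*(i) If $D_\lambda:V\to V[\lambda]$ satisfies (1.5), then $\lambda D_\lambda=a_\lambda$ for some $a\in V$.*

*(ii) There are finitely many $a^i,b^i\in V$ such that $\lambda^2C(\lambda)=\sum_ia^i_\lambda\otimes b^i_{-\lambda}$.*

*(iii) $\mathcal A$ is a nonzero Lie conformal algebra, free of finite rank over $k[\partial]$. If $e^i$ is a basis of $\mathcal A$, then*
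$$C(\lambda)=\sum_{i,j} g_{ij}(\lambda)\,e^i_\lambda\otimes e^j_{-\lambda},$$
*where the matrix $g$ is invertible over $k(\lambda)$.*

*Proof.* Put $v=\omega$ in (1.5) and take the residue in $u$. This gives
$$\lambda D_\lambda=[D_\lambda,T]=(D_\lambda\omega)_\lambda.$$
Powers of $\lambda$ can be absorbed as powers of $-T$, which proves (i). Applying the same formula in both factors expresses $\lambda^2C(\lambda)$ through $C(\lambda)(\omega\otimes\omega)$. This proves (ii).

By (ii), $\mathcal A$ is contained in the finitely generated torsion-free module $\lambda^{-2}\sum_ik[\lambda]a^i_\lambda$, so it is free of finite rank. Also by (ii), for fixed $w$ we have a finite sum $C(\lambda)(\cdot\otimes w)=\sum_jD^j_\lambda\otimes w_j$ with $D^j\in\mathcal A$.

A matrix element of (1.6) in the second factor therefore expresses $[D_\mu,D'_\lambda]$ as a finite $k[\lambda,\mu]$-combination of operators $D''_{\lambda+\mu}$ with $D''\in\mathcal A$. This defines the bracket of $\mathcal A$. The axioms follow from those for commutators.

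Finally, $C$ is a tensor of finite rank over $k(\lambda)$. Its first factors span the same space as the $e^i_\lambda$. By symmetry, its second factors span the same space as the $e^j_{-\lambda}$. $\square$

## 2. Existence of singular deformations

In this chapter $k=\mathbb C$.

### 2.1. Free fields

**Definition.** A vector $a\in V$ is a *free field* if $a\notin Z$ and $a_{(j)}a\in Z$ for all $j\ge0$. Equivalently, $a_\lambda\neq0$ and $[a_\lambda,a_\mu]=0$.

For example, every nonzero current in an affine VOA of noncritical level is a free field.

**Theorem 2.1.** *For a conformal VOA $V$ the following are equivalent:*

*(a) $V$ has a singular quantum deformation;*

*(b) $V$ has a classical r-matrix with a pole;*

*(c) $V$ contains a free field.*

*Proof.* Assume (a) or (b), and form $\mathcal A$. If some nonzero $D\in\mathcal A$ satisfies $[D_\lambda,D_\mu]=0$, then Proposition 1.2(i) gives a free field.

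Suppose there is no such $D$. Then $\mathcal A$ has no nonzero abelian ideal, so it is semisimple. By D'Andrea and Kac [DK], a finite semisimple Lie conformal algebra is a direct sum of algebras $\mathrm{Vir}$, $\operatorname{Cur}\mathfrak g$ and $\mathrm{Vir}\ltimes\operatorname{Cur}\mathfrak g$, with $\mathfrak g$ semisimple. An element of $\mathfrak g$ has zero bracket with itself, so only $\mathrm{Vir}$ can occur.

Thus $\mathcal A$ has a basis with $[e^i_\mu,e^j_\lambda]=\delta_{ij}(\mu-\lambda)e^i_{\lambda+\mu}$. Identity (1.6) with $D=e^i$ gives
$$(\mu-\lambda)g_{ij}(\lambda)+\delta_{ij}(2\mu+\lambda)g_{ii}(\lambda+\mu)=0.$$
For $i\ne j$ we get $g_{ij}=0$. For $i=j$, setting $\mu=\lambda$ gives $g_{ii}=0$. This contradicts Proposition 1.2(iii), so (c) holds.

Conversely, let $a$ be a free field, and put
$$r(z)=\operatorname{Res}_x\operatorname{Res}_y\frac{Y(a,x)\otimes Y(a,y)}{z+x-y},$$
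expanded in nonnegative powers of $x$ and $y$. Its components are pseudoderivations [EK5, Prop. 1.9]. They commute with each other, and $r^{21}(-z)=-r(z)$. So $r$ is a classical r-matrix. Its polar tensor is $a_\lambda\otimes a_{-\lambda}\ne0$, which gives (b).

Now put $Y_h(z)=Y(z)e^{-hr(z)/2}$, $T_h=T$ and $\mathcal S(z)=e^{hr(z)}$. The vacuum and translation axioms and (1.1)–(1.3) follow by exponentiating the properties of $r$.

By (1.4), the two sides of the $\mathcal S$-locality axiom are the two orderings of the undeformed product, applied to
$$\exp\tfrac h2\big(r^{12}(z_1-z_2)-r^{13}(z_1)-r^{23}(z_2)\big)(v\otimes w\otimes v').$$
Modulo a given power of $h$, the first two tensor factors of this expression lie in a finite-dimensional space independent of $v'$. Hence locality of $V$ implies $\mathcal S$-locality, and (a) holds. $\square$

**Remark.** Classical r-matrices without poles exist on every conformal VOA. One example is $T\otimes L_0-L_0\otimes T-z\,T\otimes T$.

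### 2.2. Poles away from the origin

One might try to avoid Theorem 2.1 by moving the poles of $\mathcal S$ away from $0$. This is not possible.

**Proposition 2.2.** *Let $V$ be a conformal VOA without free fields. Suppose that in a quantum deformation of $V$ all the series $s_m(z)(v\otimes w)$ are expansions of meromorphic functions on $\mathbb C$. Then these functions are entire.*

*Proof.* By Theorem 2.1 there is no pole at $0$. Suppose there is a pole at $z_0$. Let $s_n$ be the first coefficient having one, and put
$$C_0(\lambda)=\operatorname{Res}_xe^{-\lambda x}s_n(z_0+x).$$
Identities (1.1)–(1.3) continue analytically. As before, the components of $C_0$ satisfy (1.5).

In (1.2) put $z=z_0+x$ and $z+w=z_0+y$. The factor $\mathcal S^{23}(y-x)$ is regular. The double residue in $x,y$ in order $h^{2n}$ gives $[C_0^{12}(\lambda),C_0^{13}(\mu)]=0$. So a nonzero component of $C_0$ commutes with itself, and Proposition 1.2(i) gives a free field. This is a contradiction. $\square$

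### 2.3. W-algebras

Let $W$ be a finite reflection group acting on a Euclidean space $U$. Let $b_1,\dots,b_r$ be orthonormal coordinates on $U$, and let $A$ be a commutative differential $\mathbb C$-algebra without zero divisors. For a differential polynomial $F\in A[b_i^{(n)}]$ define differential operators
$$\mathsf D_i(F)=\sum_{n\ge0}\frac{\partial F}{\partial b_i^{(n)}}\,\partial^n,\qquad B(F)=\sum_i\mathsf D_i(F)\circ\partial\circ\mathsf D_i(F)^*,$$
where $*$ is the formal adjoint. The operator $B(F)$ does not depend on the choice of coordinates. Its symbol is the Poisson bracket $\{F_\lambda F\}$ determined by $\{b_{i\,\lambda}b_j\}=\delta_{ij}\lambda$.

**Lemma 2.3.** *Suppose $U^W=0$. If $F$ is $W$-invariant and $B(F)=0$, then $F\in A$.*

*Proof.* We use induction on $r$, for all $A$ at once. The case $r=0$ is trivial.

Choose the $b_1$-axis along an edge of a Weyl chamber. Its pointwise stabilizer $W'$ is a reflection group with no nonzero invariant vectors in the orthogonal complement.

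Write $F=\sum_mF_m$, where $F_m$ has degree $m$ in $b_2,\dots,b_r$ and their derivatives. Each $F_m$ is $W'$-invariant, so $F_1=0$. Write $B=B_1+B'$, where $B_1$ is the term with $i=1$. A pair $F_m,F_l$ contributes to $B_1(F)$ in degree $m+l$, and to $B'(F)$ in degree $m+l-2$.

In degree zero we get $B_1(F_0)=0$. Differential operators over a domain have no zero divisors, so $\mathsf D_1(F_0)=0$. Thus $F_0\in A$, and we may subtract it from $F$.

Suppose $F_m$, with $m\ge2$, is the lowest nonzero term that remains. In degree $2m-2$ we get $B'(F_m)=0$. The induction hypothesis for $W'$ and the ring $A[b_1^{(n)}]$ shows that $F_m$ does not involve $b_2,\dots,b_r$. This is a contradiction. $\square$

Let $\mathfrak g$ be a simple Lie algebra with Weyl group $W$, and let $K\ne-h^\vee$. We use the following facts about the universal principal W-algebra $\mathcal W^K(\mathfrak g)$ (see [FF] and [Ar, Section 5]).

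- It is conformal, and is spanned by normally ordered monomials in the derivatives of fields $W_1,\dots,W_r$.
- The Miura map embeds it in the Heisenberg VOA of the Cartan subalgebra, whose form is a nonzero multiple of the invariant form.
- The image of $W_j$ is $p_j(b)$ plus terms with fewer factors, where $p_1,\dots,p_r$ are basic invariants of $W$.

**Theorem 2.4.** *For every simple $\mathfrak g$ and every $K\neq-h^\vee$, the VOA $\mathcal W^K(\mathfrak g)$ has no free fields. Hence all its quantum deformations are regular, and none of its classical r-matrices has a pole. In particular, this holds for the universal Virasoro VOA of any central charge.*

*Proof.* Filter the Heisenberg VOA by the number of factors. Let $a\in\mathcal W^K(\mathfrak g)$ be noncentral, with top term $F$ of degree $d\ge1$.

The derivatives of the $p_j$ are algebraically independent, so $F$ is a polynomial in them. Thus $F$ is $W$-invariant, and $d\ge2$.

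By Wick's theorem, the term of degree $2d-2$ in $a_\lambda a$ is a nonzero multiple of $\{F_\lambda F\}$. If $a$ is a free field, the coefficients of $a_\lambda a$ lie in $\operatorname{Ker}T=\mathbb C\Omega$. Then $B(F)=0$, contrary to Lemma 2.3.

The second statement follows from Theorem 2.1. Every Virasoro central charge is obtained from $\mathfrak g=\mathfrak{sl}_2$ at some noncritical level. $\square$

## 3. Unitary VOAs

### 3.1. Depth

In this chapter $k=\mathbb R$. We call a conformal VOA $V=\bigoplus_{d\ge0}V_d$ *unitary* if $V_0=\mathbb R\Omega$, all $V_d$ are finite-dimensional, and $V$ has a positive definite invariant bilinear form. We normalize $(\Omega,\Omega)=1$. These are the real forms of the unitary VOAs of CFT type of [DL].

For $d\ge1$ let $P_d=\operatorname{Ker}L_1\cap V_d$, and let $P=\bigoplus_d P_d$. We recall some standard facts.

- We have $V=\mathbb R\Omega\oplus(\mathbb R[T]\otimes P)$ and $Z=\mathbb R\Omega$.
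- The space $P_1=V_1$ is a compact Lie algebra.
- For $p\in P_d$, the adjoint of $p_{(n)}$ is $(-1)^dp_{(2d-2-n)}$.

Put $\tau(v)=(\Omega,v)$. The last fact gives
$$\tau(Y(p,x)q)=(-1)^d(p,q)\,x^{-2d},\qquad p\in P_d,\ q\in P.\tag{3.1}$$

The *depth* of $v$ is the least $N\ge0$ such that $v\in\mathbb R\Omega+\sum_{d\le N}\mathbb R[T]P_d$.

**Lemma 3.1.** *If $a$ has depth $N\ge2$, then some $a_{(j)}a$ with $j\geq0$ has depth at least $2N-2$.*

*Proof.* Put $Y_t(v,x)=Y(e^{txL_0}v,(e^{tx}-1)/t)$. By the change of variables theorem ([Z, Section 4.2], [H]), there are rational numbers $c_j$ such that $R_t=\exp\sum_{j\ge1}c_jt^jL_j$ satisfies
$$R_tY(v,x)R_t^{-1}=Y_t(R_tv,x).$$
The translation operator of $Y_t$ is $T_t=T+tL_0$, and $\tau T_t=0$. So the functional $\tau_t=\tau R_t$ vanishes on $TV$. On $V_d$ it is proportional to $t^d$. Therefore the degree of $\tau_t(v)$ in $t$ is at most the depth of $v$.

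By triangularity we can write $R_ta\equiv\sum_da_d(T_t,t)$ modulo $\mathbb R[t]\Omega$, with $a_d\in P_d[T,t]$. Setting $t=0$ shows that $a_N\neq0$.

For $p\in P_d$ and $q\in P$, formula (3.1) and the substitution $w=e^{tx}-1$ give
$$\operatorname{Res}_xe^{\lambda x}\tau(Y_t(p,x)q)=(-1)^d(p,q)\,\frac{\lambda\prod_{j=1}^{d-1}(\lambda^2-j^2t^2)}{(2d-1)!}.$$
In this residue, $T_t$ acts as $-\lambda$ on the first argument and as $\lambda$ on the second. Taking $\lambda=i\xi$ with $\xi$ and $t$ real, we obtain
$$\tau_t(a_{i\xi}a)=-i\xi\sum_d\|a_d(i\xi,t)\|^2\,\frac{\prod_{j=1}^{d-1}(\xi^2+j^2t^2)}{(2d-1)!}.$$
All terms of the sum are nonnegative. For generic $\xi$, the term with $d=N$ has degree at least $2N-2$ in $t$. So the whole sum has degree at least $2N-2$, and the lemma follows. $\square$

### 3.2. Classification of leading poles

**Theorem 3.2.** *Let $V$ be a unitary VOA. Let $C$ be the polar tensor of a singular deformation, or of a classical r-matrix with a pole, defined over $\mathbb R$. Then there are mutually commuting subalgebras $\mathfrak g_1,\dots,\mathfrak g_l,\mathfrak t$ of $V_1$, with $\mathfrak g_j$ simple and $\mathfrak t$ abelian, such that*
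$$C(\lambda)=\sum_{j=1}^l\gamma_j\sum_pJ^{j,p}_\lambda\otimes J^{j,p}_{-\lambda}+\sum_{p,q}f_{pq}(\lambda)H^p_\lambda\otimes H^q_{-\lambda}.$$
*Here $\gamma_j$ are nonzero constants, $J^{j,p}$ is an orthonormal basis of $\mathfrak g_j$, $H^p$ is a basis of $\mathfrak t$, and $f_{pq}\in\mathbb R[\lambda,\lambda^{-1}]$.*

The $j$-th term is the polar tensor of Yang's r-matrix $\gamma_j\Lambda_j/z$, where $\Lambda_j$ is the Casimir tensor of $\mathfrak g_j$.

*Proof.* **Step 1: only weights one and two occur.** For $D\in\mathcal A$ write $\lambda D_\lambda=a_\lambda$. Since $\mathcal A$ is finitely generated, the depths of these vectors $a$ are bounded. Choose one of maximal depth $N$.

The operators $(a_{(j)}a)_\lambda$ lie in $\mathcal A$, so all $a_{(j)}a$ have depth at most $N$. If $N\ge2$, Lemma 3.1 gives $2N-2\le N$. Hence $N\le2$.

Let $E=V_1\oplus P_2$, and write $e=e_1+e_2$ for $e\in E$. By Proposition 1.2,
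$$C(\lambda)=\sum_{p,q}c^{pq}(\lambda)\,p_\lambda\otimes q_{-\lambda},$$
where $p,q$ run over an orthonormal basis of $E$ and the $c^{pq}$ are Laurent polynomials. We regard $c(\lambda)$ as an operator on $E$. Its transpose is $c(-\lambda)$.

Call a function *admissible* if it has the form $x(\mu)=c(\mu)f(\mu)$, where $f$ is an $E$-valued Laurent polynomial. Identity (1.6) holds with $D_\mu=x(\mu)_\mu$ for every admissible $x$.

**Step 2: pairing with the conformal vector.** For $e,e'\in E$ define $[e,e']_{\mu,\nu}\in P[\mu,\nu]$ by taking $e_\mu e'$, dropping the multiples of $\Omega$, and replacing $T$ by $-\mu-\nu$. Then $[e_\mu,e'_\nu]=([e,e']_{\mu,\nu})_{\mu+\nu}$. We claim that
$$(\omega,[e,e']_{\mu,\nu})=(\mu-\nu)(e_2,e'_2).\tag{3.2}$$

If $e$ or $e'$ lies in $V_1$, both sides vanish. This follows from weight considerations and the identity $J_{(0)}\omega=0$ for $J\in V_1$.

For $u,u'\in P_2$, skew-symmetry gives $u_{(1)}\omega=2u$ and $u_{(2)}\omega=0$. Taking adjoints, we get
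$$(\omega,u_{(1)}u')=2(u,u'),\qquad(T\omega,u_{(0)}u')=4(u,u').$$
Also $(T\omega,Tw)=4(\omega,w)$ for $w\in P_2$. So the left side of (3.2) equals $2\mu(u,u')-(\mu+\nu)(u,u')$, as claimed.

Put $y(\nu)=c(\nu)\omega$. The operators $p_\lambda$, for $p$ in a basis of $P$, are linearly independent over $\mathbb R(\lambda)$. So (1.6) is an identity in $P\otimes P$. Pairing its second factor with $\omega$ and using (3.2), we find for every admissible $x$
$$[x(\mu),y(\nu)]_{\mu,\nu}=-(2\mu+\nu)\,c(\mu+\nu)\,x_2(\mu).\tag{3.3}$$

**Step 3: weight two does not occur.** We use the following observation three times. If $f$ is an $E$-valued Laurent polynomial and $(f(\mu),f(\kappa\mu))=0$ for some real $\kappa\ne0$, then $f=0$. To see this, look at the leading coefficient.

In (3.3) take $x=y$ and $\nu=-2\mu$, and pair with $\omega$. By (3.2), $(y_2(\mu),y_2(-2\mu))=0$. Hence $y_2=0$. Now (3.3) shows that the values of $y$ commute in the Lie algebra $V_1$.

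Let $x$ be admissible, and put $a=x(\mu)$, $b=y(-2\mu)$, $b'=y(\mu)$. Since $b_{-2\mu}b'$ is a multiple of $\Omega$, the Jacobi identity gives
$$\tau\big((a_\mu b)_{-\mu}b'\big)=-\tau\big(b_{-2\mu}(a_\mu b')\big).$$
By (3.1), this reads
$$\mu\,\big([a,b]_{\mu,-2\mu},b'\big)=-2\mu\,\big(b,[a,b']_{\mu,\mu}\big).$$
By (3.3), the left side is zero and $[a,b']_{\mu,\mu}=-3\mu\,c(2\mu)x_2(\mu)$. Therefore
$$(x_2(\mu),z(-2\mu))=0,\qquad\text{where }z(\nu)=c(\nu)y(\nu).$$
The function $z$ is admissible. Taking $x=z$ gives $z_2=0$. Then
$$0=(\omega,z(\nu))=(y(-\nu),y(\nu)),$$
and so $y=0$.

Now (3.3) says that $c(\lambda)x_2(\mu)=0$ for all $\lambda$ and $\mu$. For $x(\mu)=c(\mu)e$ we get
$$(x_2(\mu),x_2(\mu))=(c(-\mu)x_2(\mu),e)=0.$$
So $c(\lambda)$ takes values in $V_1$. By symmetry, $c(\lambda)\in V_1\otimes V_1$.

**Step 4: the currents.** Identity (1.6) has become
$$[x(\mu)\otimes1,c(\lambda)]+[1\otimes x(\mu),c(\lambda+\mu)]=0.\tag{3.4}$$
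For generic $\lambda$ let $\mathfrak a_\lambda\subset V_1$ be the image of $c(\lambda)$. By (3.4), $[\mathfrak a_\lambda,\mathfrak a_\mu]\subset\mathfrak a_{\lambda+\mu}$ generically.

This rational family of subspaces has a limit $\mathfrak n$ as $\lambda\to\infty$. Passing to the limit gives $[\mathfrak n,\mathfrak a_\mu]\subset\mathfrak n$ and $[\mathfrak n,\mathfrak n]\subset\mathfrak n$. Since $V_1$ is compact, the normalizer of $\mathfrak n$ is a direct sum of ideals $\mathfrak n\oplus\mathfrak n'$.

Thus $\mathfrak a_\lambda$ is the graph of a linear map $\psi_\lambda:\mathfrak n\to\mathfrak n'$, rational in $\lambda$ and vanishing at infinity. It satisfies
$$\psi_{\lambda+\mu}[v,w]=[\psi_\lambda v,\psi_\mu w].$$
Let $\lambda\to\infty$ with $\lambda+\mu$ fixed. We see that both sides vanish identically.

Put $\mathfrak g=[\mathfrak n,\mathfrak n]$, which is semisimple. Let $\mathfrak t$ be the span of the center of $\mathfrak n$ and the images of all $\psi_\lambda$. Then $\mathfrak t$ is abelian and commutes with $\mathfrak g$, and $\mathfrak g\subset\mathfrak a_\lambda\subset\mathfrak g\oplus\mathfrak t$.

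So (3.4) holds for every constant $x\in\mathfrak g$. It shows that the mixed components of $c$ vanish, and that the $\mathfrak g\otimes\mathfrak g$ component is constant and invariant. This component is nondegenerate because $\mathfrak g\subset\mathfrak a_\lambda$. Hence it equals $\sum_j\gamma_j\Lambda_j$ with all $\gamma_j\ne0$. $\square$

**Corollary 3.3.** *If $V$ is unitary and $V_1=0$, then every real quantum deformation of $V$ is regular. In particular, this holds for the Moonshine module.* $\square$

**Remark.** The reality assumption cannot be dropped. The complex Moonshine module contains the even part of the Heisenberg VOA of rank 24. If $\alpha\neq0$ is isotropic, then $\alpha_{(-1)}^2\Omega$ is a free field. So complex singular deformations exist, by Theorem 2.1.

## 4. Classical r-matrices with Yang's pole

### 4.1. The action on currents

Let $k=\mathbb C$, and let $V=\bigoplus_{d\ge0}V_d$ be conformal, with $V_0=\mathbb C\Omega$ and $\dim V_1<\infty$. Then $V/\mathbb C\Omega$ is a free $\mathbb C[T]$-module. We fix a basis of it containing a basis of $V_1$.

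Let $\mathfrak g\subset V_1$ be a simple subalgebra, with Casimir tensor $\Lambda$ and centralizer $\mathfrak g'$. Put $\mathcal G=\mathbb C[T]\mathfrak g\subset V/\mathbb C\Omega$. For $\rho=\sum\rho_{pq}(z)J^p\otimes J^q\in\mathfrak g\otimes\mathfrak g((z))$ and $\alpha\in\mathfrak g$, put
$$s_{\rho,\alpha}(z)=\operatorname{Res}_x\operatorname{Res}_y\sum_{p,q}\rho_{pq}(z+x-y)\,Y(J^p,x)\otimes Y(J^q,y)+\alpha_{(0)}\otimes T-T\otimes\alpha_{(0)}.$$
For $\alpha=0$ this is formula (1.23) of [EK5].

Write $X(z)$ for the first term. Since $X$ commutes with $T\otimes1+1\otimes T$, the left side of the CYBE for $s_{\rho,\alpha}$ is that for $X$, plus the cyclic sum of $[X^{12},\alpha_{(0)}^1+\alpha_{(0)}^2]\,T^3$. The operators $T$ and $J^p_{(m)}$, $m\ge0$, are linearly independent already on $\mathcal G$, even if infinite sums are allowed. Hence $s_{\rho,\alpha}$ satisfies the CYBE and unitarity, on $V$ or on $\mathcal G$, exactly when
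$$\rho\text{ satisfies the CYBE},\qquad\rho^{21}(-z)=-\rho(z),\qquad[\alpha\otimes1+1\otimes\alpha,\rho]=0.\tag{4.1}$$

**Theorem 4.1.** *Let $s$ be a classical r-matrix on $V$ with polar tensor $\sum c^{pq}(\lambda)J^p_\lambda\otimes J^q_{-\lambda}$, where $J^p$ is a basis of $\mathfrak g\oplus\mathfrak g'$ and*
$$c(\lambda)=\gamma\Lambda+c'(\lambda),\qquad\gamma\neq0,\quad c'\in\mathfrak g'\otimes\mathfrak g'[\lambda,\lambda^{-1}].$$
*Then $s$ preserves $\mathcal G\otimes\mathcal G$ and acts on it as $s_{\rho,\alpha}$, where $(\rho,\alpha)$ satisfies (4.1) and $\rho=\gamma\Lambda/z+O(1)$.*

*Proof.* Let $b(u)$ be a component of $s$, and let $\partial=d/du$. In the CYBE apply $\operatorname{Res}_we^{-\mu w}$ and take a matrix element in the first factor. By unitarity we get
$$\operatorname{Res}_we^{-\mu w}\,[\,b(u)\otimes1+1\otimes b(u-w),\ s(w)\,]=0.$$
Put $\nu=\mu+\partial$, an operator on $\mathbb C((u))[\mu]$. The identity says
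$$[b\otimes1,C(\mu)]+[1\otimes b,C(\nu)]=0.$$
Nonzero polynomials in $\mu$, or in $\nu$, act injectively on $\mathbb C((u))[\mu]$. So we may clear denominators and compare coefficients in our basis.

Write $b(u)J^p\equiv B^p(T)$ modulo $\Omega$, where $B^p$ is a polynomial whose coefficients are combinations of basis vectors over $\mathbb C((u))$. By (1.4), $[b(u),v_\lambda]=(b(u)v)_{\lambda+\partial}$. We obtain
$$\sum_{p,q}c^{pq}(\mu)\,B^p(-\nu)\otimes J^q+\sum_{p,q}c^{pq}(\nu)\,J^p\otimes B^q(\mu)=0.\tag{4.2}$$

Project the second factor to $\mathfrak g$ along a complement containing $\mathfrak g'$, and reduce the first factor modulo $\mathfrak g\oplus\mathfrak g'$. This shows that $b$ maps $\mathfrak g$ into $\mathbb C[T](\mathfrak g\oplus\mathfrak g')\otimes\mathbb C((u))$, modulo $\Omega$. Since $\mathfrak g=[\mathfrak g,\mathfrak g]$ commutes with $\mathfrak g'$, identity (1.4) then shows that $b$ preserves $\mathcal G$.

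By (1.4) again, $b$ induces a derivation of the Lie algebra
$$\mathfrak g((u))=\big(\mathcal G\otimes\mathbb C((u))\big)/(T+\partial).$$
This derivation is a differential operator, and it determines $b|_{\mathcal G}$. It induces a derivation $-\xi(u)\partial$ of the centroid $\mathbb C((u))$. After subtracting that, it is $\mathbb C((u))$-linear and hence inner. Therefore, for some $\beta\in\mathfrak g((u))$,
$$b(u)J\equiv[\beta(u),J]+\xi(u)\,TJ+\xi'(u)J,\qquad J\in\mathfrak g.$$
With this formula, the $\mathfrak g\otimes\mathfrak g$ component of (4.2) becomes $\gamma\xi'\Lambda=0$. So $\xi$ is constant.

By unitarity the same description holds in the second factor. Thus on $\mathfrak g\otimes\mathfrak g$, modulo $\Omega$, the map $s(z)$ is the sum of an element of $\operatorname{ad}\mathfrak g\otimes\operatorname{ad}\mathfrak g((z))$ and constant terms of the forms $\alpha_{(0)}\otimes T$, $T\otimes\alpha'_{(0)}$ and $\kappa\,T\otimes T$. Unitarity gives $\alpha'=-\alpha$ and $\kappa=0$.

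The shift condition now gives $s=s_{\rho,\alpha}$ on all of $\mathcal G\otimes\mathcal G$, and so (4.1) holds. Since $\mathfrak g'$ acts by zero on $\mathcal G$, the polar part of $\rho$ is $\gamma\Lambda/z$. $\square$

### 4.2. Consequences

**Corollary 4.2.** *Let $s$ be a real classical r-matrix with a pole on a unitary VOA. Then $s$ acts on the currents of each simple factor $\mathfrak g_j$ of Theorem 3.2 as $s_{\rho_j,\alpha_j}$, where $\rho_j$ is a nondegenerate solution of the CYBE for $\mathfrak g_j$.*

*Proof.* Complexify, and apply Theorem 4.1 to each $\mathfrak g_j$. $\square$

Convergent nondegenerate solutions are elliptic, trigonometric or rational by [BD]. See [Ab] for the version of this trichotomy for formal series.

**Corollary 4.3.** *Let $V$ be the affine VOA of a simple Lie algebra $\mathfrak g$ at a noncritical level, or any quotient of it with $V_1=\mathfrak g$. Let $\gamma\neq0$. The classical r-matrices on $V$ whose polar part is that of Yang's r-matrix $\gamma\Lambda/z$ are exactly the $s_{\rho,\alpha}$, where $\rho=\gamma\Lambda/z+O(1)$ and (4.1) holds.*

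*Proof.* Each such $s_{\rho,\alpha}$ is a classical r-matrix, by Section 4.1 and [EK5, Prop. 1.9].

Conversely, let $s$ have this polar part. By Theorem 4.1, for suitable $\rho$ and $\alpha$ the difference $s-s_{\rho,\alpha}$ vanishes on $\mathfrak g\otimes\mathfrak g$, modulo $\Omega$ in each factor.

A pseudoderivation that maps $\mathfrak g$ into $\Omega\otimes\mathbb C((u))$ kills $[\mathfrak g,\mathfrak g]=\mathfrak g$, by (1.4). It is therefore zero, because $\mathfrak g$ generates $V$. Applying this to the first factor and then to the second gives $s=s_{\rho,\alpha}$. $\square$

## References

[Ab] R. Abedin, *Geometrization of solutions of the generalized classical Yang–Baxter equation and a new proof of the Belavin–Drinfeld trichotomy*, arXiv:2107.10722.

[Ar] T. Arakawa, *Introduction to W-algebras and their representation theory*, arXiv:1605.00138.

[BaJK] L. Bagnoli, N. Jing, S. Kožić, *Associating modules for the h-Yangian and quantum elliptic algebra in type A with h-adic quantum vertex algebras*, arXiv:2601.00371.

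[BD] A. Belavin, V. Drinfeld, *Solutions of the classical Yang–Baxter equation for simple Lie algebras*, Funct. Anal. Appl. 16 (1982).

[BDK] B. Bakalov, A. De Sole, V. Kac, *Computation of cohomology of Lie conformal and Poisson vertex algebras*, Selecta Math. 26 (2020).

[BuJK] M. Butorac, N. Jing, S. Kožić, *h-adic quantum vertex algebras associated with rational R-matrix in types B, C and D*, Lett. Math. Phys. 109 (2019).

[CM] S. Coleman, J. Mandula, *All possible symmetries of the S matrix*, Phys. Rev. 159 (1967).

[DGK] A. De Sole, M. Gardini, V. Kac, *On the structure of quantum vertex algebras*, arXiv:1906.05051.

[DK] A. D'Andrea, V. Kac, *Structure theory of finite conformal algebras*, Selecta Math. 4 (1998).

[DL] C. Dong, X. Lin, *Unitary vertex operator algebras*, J. Algebra 397 (2014).

[EK3] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, III*, arXiv:q-alg/9610030.

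[EK5] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, V*, arXiv:math/9808121.

[FF] B. Feigin, E. Frenkel, *Quantization of the Drinfeld–Sokolov reduction*, Phys. Lett. B 246 (1990).

[FR1] E. Frenkel, N. Reshetikhin, *Towards deformed chiral algebras*, arXiv:q-alg/9706023.

[FR2] E. Frenkel, N. Reshetikhin, *Deformations of W-algebras associated to simple Lie algebras*, arXiv:q-alg/9708006.

[H] Y.-Z. Huang, *Two-dimensional conformal geometry and vertex operator algebras*, Birkhäuser, 1997.

[JKLT] N. Jing, F. Kong, H. Li, S. Tan, *Deforming vertex algebras by vertex bialgebras*, Commun. Contemp. Math. 26 (2024).

[K] V. Kac, *Vertex algebras for beginners*, 2nd ed., AMS, 1998.

[Z] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996).
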